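\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}

\let\le\leqslant
\let\ge\geqslant
\let\epsilon\varepsilon

\title{Square-Free Perfect Graphs Have Bounded Clique Chromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Duffus, Sands, Sauer, and Woodrow asked whether a constant number of colours suffices to colour any perfect graph so that each maximal clique with two or more vertices receives two or more colours. In general the answer is no. We prove that it is yes, with six colours, for perfect graphs with no induced $4$-cycle. It follows that excluding any one induced subgraph on at most four vertices gives a positive answer. We also prove that three colours suffice for graphs with no even hole, which is best possible.
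\end{abstract}

\section{Overview and History}

Call a vertex colouring of a graph $G$ a {\em clique colouring} if every maximal clique with two or more vertices receives two or more colours. The fewest colours with which this can be done is the {\em clique chromatic number} of $G$. A {\em hole} is an induced cycle of length at least four, and $G$ is {\em square-free} if it has no hole of length four. We prove that six colours suffice for every square-free graph with no odd hole, and hence for every square-free perfect graph. We also prove that three colours suffice for graphs with no even hole, and that $4\ell^2$ suffice for square-free graphs with no hole longer than $\ell$. The bound of three is exact, as odd cycles show. We do not determine the best constant for square-free perfect graphs; it lies between three and six.

The problem goes back to 1991, when Duffus, Sands, Sauer, and Woodrow~\cite{DSSW} asked whether perfect graphs have bounded clique chromatic number (see also~\cite{JT}). Positive answers followed for many subclasses. Duffus, Kierstead, and Trotter~\cite{DKT} gave one for complements of comparability graphs. Bacs\'o, Gravier, Gy\'arf\'as, Preissmann, and Seb\H{o}~\cite{BGGPS} showed that two colours suffice for claw-free perfect graphs, and Chudnovsky and Lo~\cite{CL} showed that three suffice for diamond-free ones. Other classes were treated by D\'efossez~\cite{D} and Penev~\cite{P}. The general question was answered negatively by Charbit, Penev, Thomass\'e, and Trotignon~\cite{CPTT}, with graphs built from complements of bipartite graphs by gluing along cliques.

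Every hole in those examples has length four, and they leave open whether large clique chromatic number can occur in a perfect graph without such holes. Square-free perfect graphs are a classical subclass, containing all chordal graphs, all bipartite graphs of girth at least six, and the line graphs of the latter. Their structure and their proper colourings are studied in~\cite{CCV,CLMTV}. We know of no earlier constant bound on their clique chromatic number. As Corollary~\ref{cor} shows, the square was the only excluded induced subgraph on four vertices for which the question did not follow from known results.

The closest earlier work concerns the ordinary chromatic number. Scott and Seymour~\cite{SS1} bounded it by a function of the clique number in graphs with no odd hole. From their proof we borrow the idea of fixing a vertex with a unique neighbour in the preceding breadth-first layer, and sorting the other vertices by the parity of paths leading to it. Their argument is an induction on the clique number, so a different one is needed for a constant bound. For graphs with no even hole, Chen, Lan, and Zhong~\cite{CLZ} recently confirmed a conjecture of Ho\`ang by finding a $3$-colouring with no monochromatic {\em maximum} clique. We run their induction, adding an observation that extends it to all maximal cliques. For long holes we use the path argument of Gy\'arf\'as~\cite{G} to reduce to second neighbourhoods, as is done for the chromatic number (see~\cite{CSS}).

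\section{Our Results}

Graphs are finite and simple. We write $N(v)$ for the set of neighbours of $v$, and $|P|$ for the number of edges of a path $P$. A vertex is {\em complete} to a set $X$ if it lies outside $X$ and is adjacent to all of $X$. A graph is {\em $F$-free} if it has no induced subgraph isomorphic to $F$. Here is the main theorem.

\begin{theorem}\label{main}
Every square-free graph with no odd hole has clique chromatic number at most six.
\end{theorem}

Perfect graphs have no odd holes, and so we deduce:

\begin{corollary}\label{cor}
For every graph $F$ with at most four vertices, the $F$-free perfect graphs have bounded clique chromatic number.
\end{corollary}

Four cannot be replaced by five here, because every perfect graph is $C_5$-free. The remaining two results concern other restrictions on holes.

\begin{theorem}\label{even}
Every graph with no even hole has a clique colouring with three colours, and indeed from any assignment of lists of size three.
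\end{theorem}

\begin{theorem}\label{long}
For $\ell\ge4$, every square-free graph with no hole longer than $\ell$ has clique chromatic number at most $4\ell^2$.
\end{theorem}

Call $X\subseteq V(G)$ {\em free} if it contains no maximal clique of $G$ with two or more vertices. A clique colouring is thus a partition into free sets. As in~\cite{BGGPS}, we repeatedly use that every neighbourhood $N(v)$ is free, since $v$ extends any clique in it.

\begin{proof}[Proof of corollary]
We may assume that $F$ has exactly four vertices and that the perfect graph $G$ is connected. Gravier, Ho\`ang, and Maffray~\cite{GHM} proved that the $F$-free graphs have bounded clique chromatic number whenever every component of $F$ is a path. This leaves six choices of $F$. The claw and the diamond are covered by the results of~\cite{BGGPS} and~\cite{CL} quoted above. If $F=K_4$, then $G$ has a proper $3$-colouring.

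Suppose that $F$ is a triangle together with an isolated vertex or a pendant edge. If $G$ has no triangle, then it is bipartite. Otherwise, let $abc$ be a triangle. A vertex at distance two from $\{a,b,c\}$ would give an induced copy of $F$ in either case. So $V(G)$ is the union of the three free sets $N(a)$, $N(b)$, and $N(c)$.

The last choice is $F=C_4$, which is Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of main theorem]
We may assume that $G$ is connected. Fix a vertex $r$, and let $L_k$ be the set of vertices at distance $k$ from $r$. We use one palette of three colours on the even layers and another on the odd layers. A monochromatic clique then lies in one component of one layer. The sets $L_0$ and $L_1$ are free. So it is enough to fix $k\ge2$ and the vertex set $Z$ of a component of $G[L_k]$, and to partition $Z$ into three free sets.

Let $T$ be the set of vertices of $L_{k-1}$ with a neighbour in $Z$. Let $S\subseteq L_{k-2}$ be minimal such that every vertex of $T$ has a neighbour in $S$, and put
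\[
C=S\cup L_0\cup\dots\cup L_{k-3}.
\]
Then $G[C]$ is connected, no edge joins $C$ to $Z$, and every edge from $T$ to $C$ ends in $S$. Fix $s\in S$. By the minimality of $S$, there is a vertex $t\in T$ whose only neighbour in $C$ is $s$. We make two further choices.
\begin{itemize}
\item For each $u\in Z$ we choose a neighbour $\pi(u)\in T$, taking $\pi(u)=t$ whenever $u$ is adjacent to $t$.
\item For each $x\in T$ we choose an induced path $R_x$ from $x$ to $s$. If $x$ is adjacent to $s$, then $R_x$ is the edge $xs$. Otherwise $R_x$ is an edge $xp$ with $p\in S$, followed by a shortest path from $p$ to $s$ with interior in $L_0\cup\dots\cup L_{k-3}$. We let $\epsilon(x)\in\{0,1\}$ be the parity of $|R_x|$.
\end{itemize}

\begin{claim}\label{parity}
Let $x,y\in T$ be distinct and non-adjacent. Then all induced paths from $x$ to $y$ whose interior lies in $Z$ or lies in $C$ have the same parity.
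\end{claim}

Indeed, paths of both kinds exist, since $G[Z]$ and $G[C]$ are connected. Any path of the first kind and any path of the second kind together form a hole, which must be even.

Suppose that $uv$ is an edge of $G[Z]$, that $x\in T$ is adjacent to $u$ but not $v$, and that $y\in T$ is adjacent to $v$ but not $u$. Since $G$ is square-free, $x$ and $y$ are non-adjacent. Hence, by Claim~\ref{parity},
\begin{equation}\label{link}
\text{$xuvy$ is an induced path, and $x$ and $y$ have no common neighbour in $Z\cup C$.}
\end{equation}
We call an edge $uv$ of $G[Z]$ {\em split} if $\pi(u)$ is not adjacent to $v$ and $\pi(v)$ is not adjacent to $u$. Thus~\eqref{link} applies to every split edge, with $x=\pi(u)$ and $y=\pi(v)$.

\begin{claim}\label{cliques}
If $K\subseteq Z$ is a maximal clique of $G$, then $|K|\ge2$ and the split edges inside $K$ form a connected graph on $K$.
\end{claim}

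The sets $N(x)\cap K$ with $x\in T$ cover $K$, and none of them equals $K$, because $K$ is maximal. By~\eqref{link}, any two of them are nested or disjoint. So the inclusion-wise maximal ones partition $K$ into at least two parts. For $u\in K$, the set $N(\pi(u))\cap K$ lies within the part containing $u$. Hence every edge between two parts is split, and the claim follows.

Let $H$ be the graph on $Z$ formed by the split edges $uv$ with $\epsilon(\pi(u))=\epsilon(\pi(v))$.

\begin{claim}\label{clean}
Let $uv\in E(H)$, $x=\pi(u)$, and $y=\pi(v)$. Then $y$ has no neighbour on $R_x$, and $x$ has no neighbour on $R_y$. In particular, neither $x$ nor $y$ is adjacent to $s$. Moreover, $t\notin\{x,y\}$, and $t$ is adjacent to neither $u$ nor $v$.
\end{claim}

By~\eqref{link}, $y$ is adjacent to neither the first nor the second vertex of $R_x$. The only other vertex of $R_x$ that could be adjacent to $y$ is $s$. If it is, then $R_x$ followed by $y$ is an induced path from $x$ to $y$ with interior in $C$. This path is odd by Claim~\ref{parity}, since $xuvy$ is odd. So $|R_x|$ is even while $|R_y|=1$, contrary to $\epsilon(x)=\epsilon(y)$. The same argument applies with $x$ and $y$ exchanged. Finally, $t$ is adjacent to $s$, so $t\notin\{x,y\}$. By the choice of $\pi$, it follows that $t$ is adjacent to neither $u$ nor $v$. This proves the claim.

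We now come to the main tool. A {\em piece} is a set $Q\subseteq Z$ with $|Q|\ge2$ such that $H[Q]$ is connected. We write $Q^+=Q\cup\pi(Q)$. By Claim~\ref{clean}, neither $s$ nor $t$ lies in $Q^+$, and $s$ has no neighbour in $Q^+$. A {\em probe} for $Q$ is an induced path of $G$ such that
\begin{itemize}
\item its first two vertices are $s$ and $t$, and any further vertices lie in $Z\setminus Q$; and
\item its last vertex, called the {\em tip}, has a neighbour in $Q^+$, and no other vertex does.
\end{itemize}
Consider any induced path that starts with $s,t$ and continues in $Z$. If one of its vertices has a neighbour in $Q^+$, then the initial segment ending at the first such vertex is a probe for $Q$. (This segment avoids $Q$, since the predecessor of a vertex of $Q$ has a neighbour in $Q^+$.) As $G[Z\cup\{t\}]$ is connected, every piece has a probe.

\begin{claim}\label{contact}
Let $P$ be a probe for a piece $Q$, with tip $z$. Let $uv$ be an edge of $H[Q]$, and put $x=\pi(u)$ and $y=\pi(v)$. Then $N(z)\cap\{x,u,v,y\}$ is one of
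\[
\emptyset,\qquad\{x,u\},\qquad\{u,v\},\qquad\{v,y\}.
\]
\end{claim}

Write $(p_0,p_1,p_2,p_3)=(x,u,v,y)$, and suppose that $z$ has a neighbour among these vertices. Let $a$ be the least and $b$ the greatest index of such a neighbour. Consider the cycle formed by $P$, the path $zp_ap_{a-1}\cdots p_0$, and $R_x$. It has no chord, for the following reasons. The only vertex of $P$ with a neighbour in $Q^+$ is $z$. The interior of $R_x$ lies in $C\setminus\{s\}$, so it has no neighbour in $Z\cup\{t\}$. By Claim~\ref{clean}, it is not adjacent to $y$ either. Also $|R_x|\ge2$, so this cycle is a hole. In the same way, $P$, the path $zp_bp_{b+1}\cdots p_3$, and $R_y$ form a hole. The two lengths are
\[
|P|+1+a+|R_x|\qquad\text{and}\qquad|P|+1+(3-b)+|R_y|.
\]
Both are even, and $\epsilon(x)=\epsilon(y)$, so $a+b$ is odd. Thus either $b=a+1$, as claimed, or $(a,b)=(0,3)$. In the latter case $z$ is a common neighbour of $x$ and $y$, so $z\notin Z$ by~\eqref{link}, and hence $z=t$. But then $txuvy$ is a hole of length five by Claim~\ref{clean}. This contradiction proves the claim.

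\begin{claim}\label{spread}
Let $z$ be the tip of a probe for a piece $Q$, and let $u\in Q$.
\begin{enumerate}
\item[(a)] If $z$ is adjacent to $\pi(u)$, then it is adjacent to $u$. In particular, $z$ has a neighbour in $Q$.
\item[(b)] If $z$ is adjacent to $u$ but not to $\pi(u)$, then $z$ is complete to $Q$.
\end{enumerate}
\end{claim}

Part (a) follows by applying Claim~\ref{contact} to any edge of $H[Q]$ at $u$. For (b), let $v$ be a neighbour of $u$ in $H[Q]$. By Claim~\ref{contact}, $z$ is adjacent to $v$ but not to $\pi(v)$. So the hypothesis of (b) passes along the edges of the connected graph $H[Q]$, and holds at all of its vertices.

We are ready to colour $Z$. Call the vertex set $Q$ of a component of $H$ {\em active} if $|Q|\ge2$ and no vertex of $G$ is complete to $Q$. For each active $Q$, choose a shortest probe $P_Q$, and let $z_Q$ be its tip. Colour the neighbours of $z_Q$ in $Q$ {\em red}. Give each vertex $u\in Z$ that is not red the colour $\epsilon(\pi(u))$. By Claim~\ref{spread}, every active $Q$ contains a red vertex, and for $u\in Q$,
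\begin{equation}\label{red}
u\text{ is red}\iff z_Q\text{ is adjacent to }u\iff z_Q\text{ is adjacent to }\pi(u).
\end{equation}
Suppose, for a contradiction, that some maximal clique $K$ of $G$ is contained in $Z$ and is monochromatic.

\medskip
{\em Case 1: $K$ has colour $0$ or $1$.} Every split edge inside $K$ belongs to $H$. By Claim~\ref{cliques}, $H[K]$ is connected, so $K$ lies in a component $Q$ of $H$. This component is active, because $K$ is maximal. Delete the red vertices from $H[Q]$, and let $Q_0$ be the vertex set of the component containing $K$. Then $Q_0$ is a piece. Since $H[Q]$ is connected and has a red vertex, there is an edge $wv$ of $H$ with $w$ red and $v\in Q_0$.

By~\eqref{red}, $z_Q$ has no neighbour in $Q_0^+$, and so no vertex of $P_Q$ has one. The only neighbour of $w$ on $P_Q$ is $z_Q$. Hence $P_Q$ followed by $w$ is a probe for $Q_0$. Its tip $w$ is adjacent to $v$, and it is not adjacent to $\pi(v)$, since $wv$ is split. By Claim~\ref{spread}(b), $w$ is complete to $Q_0$. This contradicts the maximality of $K$.

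\medskip
{\em Case 2: $K$ is red.} By Claim~\ref{cliques}, $K$ contains a split edge $uv$. Put $x=\pi(u)$ and $y=\pi(v)$, and let $Q$ and $Q'$ be the active components containing $u$ and $v$ respectively. By symmetry, we may assume that $|P_Q|\le|P_{Q'}|$. Write $P=P_Q$ and $z=z_Q$.

By~\eqref{red}, $z$ is adjacent to both $u$ and $x$. Since $u$ is incident with an edge of $H$, Claim~\ref{clean} gives $z\ne t$, so $z\in Z$. By~\eqref{link}, $z$ is therefore not adjacent to $y$. As $z_{Q'}$ is adjacent to $y$, we have $Q\ne Q'$. Thus $uv\notin E(H)$, which means that $\epsilon(x)\ne\epsilon(y)$.

No vertex of $P$ before $z$ has a neighbour in $(Q')^+$, since otherwise an initial segment of $P$ would be a probe for $Q'$ shorter than $P_{Q'}$. In particular, $P$ avoids $Q'$. If $z$ is adjacent to $v$, then $P$ is a probe for $Q'$, and Claim~\ref{spread}(b) shows that $z$ is complete to $Q'$. This is impossible, as $Q'$ is active. So no vertex of $P$ is adjacent to $v$ or to $y$. Now $P$, the edge $zx$, and $R_x$ form a hole, and so do $P$, the path $zuvy$, and $R_y$. Their lengths are
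\[
|P|+1+|R_x|\qquad\text{and}\qquad|P|+3+|R_y|.
\]
Since $\epsilon(x)\ne\epsilon(y)$, one of these is odd, a contradiction.

\medskip
So all three colour classes in $Z$ are free, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{even}]
Chudnovsky and Seymour~\cite{CS} proved that every non-empty graph with no even hole has a vertex $v$ such that $N(v)$ is the union of two cliques $A$ and $B$. We may take these cliques to be disjoint, and we allow them to be empty. By induction, $G-v$ has a clique colouring from its lists. A maximal clique of $G$ avoiding $v$ is also maximal in $G-v$. So we need only consider the cliques $M\cup\{v\}$, where $M$ is a non-empty maximal clique of $G[N(v)]$.

We claim that some set of at most two vertices meets every such $M$. This is clear if $A$ or $B$ is empty. Otherwise, since $G$ is square-free, the sets $N(a)\cap B$ with $a\in A$ are nested. Choose $a\in A$ for which this set is largest, and choose any $b\in B$. If $a\notin M$, then $M$ contains a vertex of $B$ that is not adjacent to $a$. That vertex has no neighbour in $A$, so $M\subseteq B$. By maximality $M=B$, and so $b\in M$. This proves the claim.

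We give $v$ a colour from its list that appears on neither of these vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{long}]
For $X\subseteq V(G)$, let $\mu(X)$ be the least number of free sets covering $X$. Then $\mu$ is subadditive, and $\mu(X)$ is the maximum of $\mu$ over the components of $G[X]$.

Observe first that if $A$ is a clique, then the set of vertices outside $A$ with a neighbour in $A$ is free. Indeed, let $K$ be a non-empty clique in this set. The sets $N(a)\cap K$ with $a\in A$ cover $K$, and they are nested because $G$ is square-free. So some vertex of $A$ is complete to $K$.

We may assume that $G$ is connected. Put $m=\ell-1$. Let $r$ be any vertex, define the layers $L_k$ as before, and let $Z$ be the vertex set of a component of $G[L_k]$, where $k\ge2$. Suppose that $\mu(Z)>m$.

Put $Z_0=Z$, and choose $z_0\in L_{k-1}$ with a neighbour in $Z_0$. For $i=0,\dots,m-1$, let $Z_{i+1}$ be a component of $G[Z_i\setminus N(z_i)]$ with $\mu(Z_{i+1})\ge\mu(Z_i)-1$. Since $G[Z_i]$ is connected, we can choose $z_{i+1}\in Z_i\cap N(z_i)$ with a neighbour in $Z_{i+1}$. Then $z_0z_1\cdots z_m$ is an induced path disjoint from $Z_m$, only its last vertex has a neighbour in $Z_m$, and $\mu(Z)\le m+\mu(Z_m)$.

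Every $x\in L_{k-1}$ with a neighbour in $Z_m$ is adjacent to one of $z_1,\dots,z_{m-1}$. Otherwise, extend $z_0\cdots z_m$ by a shortest path from $z_m$ to $x$ with interior in $Z_m$. Close the resulting path with the edge $xz_0$ if it exists, and with an induced path through $L_0\cup\dots\cup L_{k-2}$ if it does not. This gives a hole of length at least $m+2>\ell$.

If $k=2$, it follows that every vertex of $Z_m$ has a neighbour in one of the sets $N(r)\cap N(z_i)$ with $1\le i\le m-1$. These sets are cliques, since $G$ is square-free. By our first observation, $\mu(Z_m)\le m-1$. As $r$ and $Z$ were arbitrary, the set of vertices at distance two from any given vertex has $\mu$ at most $2m-1$.

For general $k$, each vertex of $Z_m$ is at distance exactly two from one of $z_1,\dots,z_{m-1}$. Hence
\[
\mu(Z)\le m+(m-1)(2m-1)\le2\ell^2.
\]
Separate palettes on the even and odd layers now give the result.
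\end{proof}

\section{A Connection to Hole Lengths and Two Conjectures}

For a set $I$ of integers greater than three, let $\mathcal G_I$ be the class of graphs with no hole whose length belongs to $I$. Two conditions are necessary for $\mathcal G_I$ to have bounded clique chromatic number. First, $I$ must be infinite, because there are graphs of arbitrarily large girth and chromatic number~\cite{E}, and their clique colourings are proper. Second, $I$ must contain four. Indeed, a hole has no clique cutset, so each hole in the graphs of~\cite{CPTT} lies within the complement of a bipartite graph and has length four.

Our three theorems give boundedness when $I$ contains four and also contains all odd lengths, all even lengths, or all large lengths. Scott and Seymour~\cite{SS10} proved that whenever $I$ contains an infinite arithmetic progression, the chromatic number in $\mathcal G_I$ is bounded by a function of the clique number. We expect that the square is the only further obstacle for clique colourings.

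\begin{conjecture}
If $I$ contains four and an infinite arithmetic progression, then $\mathcal G_I$ has bounded clique chromatic number.
\end{conjecture}

Finally, the constant in Theorem~\ref{main} cannot be lowered to two. To see this, lengthen the familiar nine-vertex example (see~\cite{BGGPS}): take a cycle $v_0v_1\cdots v_{14}$ and add the three edges between $v_0$, $v_5$, and $v_{10}$. All holes of this graph have length six, and it is perfect, being three $6$-cycles glued to the edges of a triangle. Each edge of the original odd cycle is a maximal clique, so three colours are needed. We know of no example needing four.

\begin{conjecture}
Every square-free perfect graph has clique chromatic number at most three.
\end{conjecture}

\end{document}
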